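\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\expan}{exp}
\DeclareMathOperator{\pos}{pos}
\newcommand{\eps}{\varepsilon}

\title{\Large Union Bridges and Relative Positions\\in Simultaneous Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given planar graphs $G_1,\dots,G_k$ that pairwise intersect in the
  same graph $G$, the problem \textsc{Simultaneous Embedding with
  Fixed Edges (SEFE)} asks for planar drawings that coincide on $G$.
  Bläsius and Rutter proved that it can be solved in linear time if
  $G$ consists of disjoint cycles. We give a short proof of their
  theorem.

  First, we show that relative positions are controlled by choosing
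  one face for each bridge of a common component in the union graph,
  whether or not the input graphs are connected. Second, for disjoint
  cycles, we describe the valid choices by at most one Boolean equation
  for each end of an edge. These equations represent the embeddings of
  $G$ that extend to all input graphs. The approach also gives the
  quadratic-time algorithm of Bläsius and Rutter for common graphs
  whose connected components have fixed embeddings.
\end{abstract}

\section{Introduction}

Several networks on overlapping sets of objects are easiest to compare
if whatever they share looks the same in every picture. The problem
\textsc{Simultaneous Embedding with Fixed Edges (SEFE)} formalizes this
for planar drawings. An instance consists of a \emph{common graph} $G$
and simple planar supergraphs $G_1,\dots,G_k$, any two of which
intersect exactly in $G$. The question is whether there is a
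\emph{simultaneous drawing}, that is, a planar drawing of each $G_i$
such that all these drawings coincide on $G$. We write $n$ for the
total size of the input graphs; the number $k$ is part of the input.

With $k$ unrestricted, the problem is NP-complete~\cite{Sch13}. It can
be solved in linear time if $G$ is biconnected~\cite{ADFPR12,HJL13} or
if the whole embedding of $G$ is prescribed~\cite{PEP15}. If $G$ is
disconnected, the drawings have to agree on the order of the common
edges around each vertex and also on the relative positions of the
components of $G$. Bläsius and Rutter~\cite{BR15} isolated the second
requirement. Their main theorem is that \textsc{SEFE} can be solved in
linear time if $G$ consists of disjoint cycles. They also obtain
quadratic time if each component of $G$ has a fixed embedding.
Schaefer~\cite{Sch13} and Bläsius, Karrer and Rutter~\cite{BKR18} treat
larger classes of instances, and Fink, Pfretzschner and
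Rutter~\cite{FPR26} recently solved the case $k=2$ in cubic time. The
algorithms for these larger classes are either slower than linear or
use the theorem on disjoint cycles as a subroutine.

The proof in~\cite{BR15} first transforms the instance to make the
input graphs connected. As there are quadratically many relative
positions, it then selects linearly many for each input graph and
stores the constraints between them in a \emph{CC-tree}. Different
graphs select different positions, so the CC-trees have to be
intersected. Most of the work goes into constructing and intersecting
them in linear time, using lowest common ancestors and a special
union-find structure.

In this work we take our variables from the union
$U=G_1\cup\dots\cup G_k$ instead, one for each bridge of a cycle in
$U$. There are only linearly many of them and all input graphs use the
same ones, so nothing has to be selected or intersected. Cutvertices
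and P-nodes impose no constraints on these variables, and disconnected
input graphs need no preprocessing. What remains is a single type of
equation, read off where an edge meets a cycle. The algorithm needs a
planarity test, blocks, SPQR-trees and graph searches.

Several ingredients come from earlier work. Assigning sides to the
bridges of a cycle goes back to Auslander and Parter~\cite{AP61};
see~\cite{DFFGPR26} for a recent use in \textsc{SEFE}. Union bridges,
the fact that each lies in a single face, and their computation by
contraction appear in~\cite{BKR18}. For connected input graphs,
\cite{FPR26} expresses relative positions by common-face constraints,
which is close to our Lemma~\ref{lem:bridges}. Connecting one graph
along edges of another is the idea of the transformation
in~\cite{BR15}; we use it only inside a proof. Determining the side of
a cycle at one node of an SPQR-tree is also from~\cite{BR15}, as is the
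use of lists of faces with binary choices at R-nodes in the case of
fixed embeddings. Boolean equations between flips are used
in~\cite{HJL13}. Our contribution is to show that union bridges make
the machinery described above unnecessary. No result of~\cite{BR15} is
used in the proofs.

We fix some terminology. Graphs are drawn on the oriented sphere. A
\emph{rotation system} specifies a cyclic order of the edges at each
vertex; it is \emph{planar} if it comes from a planar drawing. For two
components $C$ and $C'$ of a drawn graph, the \emph{relative position}
$\pos_C(C')$ is the face of $C$ that contains $C'$. The
\emph{embedding} of a planar drawing consists of its rotation system
and its relative positions. An embedding of $G$ is \emph{extendible} if
it occurs in a simultaneous drawing. Two blocks of a graph
\emph{alternate} at a vertex if its rotation contains edges $a,b,a',b'$
in this order, with $a,a'$ in one block and $b,b'$ in the other. We use
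two standard facts.

\begin{fact}[{\cite[Theorem~4]{JS09}}]\label{fact:js}
  An embedding of $G$ is extendible if and only if every $G_i$ has an
  embedding that induces it.
\end{fact}

The reference treats $k=2$. The statement holds for all $k$ because
drawings with the same embedding differ by a homeomorphism of the
sphere.

\begin{fact}[{see, e.g., \cite[Section~2]{FPR26}}]\label{fact:blocks}
  A rotation system is planar if and only if it is planar on every
  block and no two blocks alternate at a vertex.
\end{fact}

\paragraph{Outline.}
Section~\ref{sec:bridges} replaces relative positions by faces assigned
to union bridges. Section~\ref{sec:cycles} derives the equations for
disjoint cycles and completes the proof of the main theorem.
Section~\ref{sec:fixed} treats components with fixed embeddings, and
Section~\ref{sec:conclusion} concludes.

\section{Assigning Faces to Union Bridges}\label{sec:bridges}

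The components of $U$ can be drawn next to each other, so we assume
from now on that $U$ is connected. The graphs $G_i$ may be
disconnected. In this section $G$ is arbitrary, and we fix a planar
rotation system $\rho$ of $G$. It determines the faces of each
component $C$ of $G$.

A \emph{bridge} of a subgraph $C$ in a graph $H$ is either an edge of
$H-E(C)$ with both ends in $C$, or a component of $H-V(C)$ together
with the edges joining it to $C$. The \emph{union bridges} of a
component $C$ of $G$ are its bridges in $U$. Union bridges of different
components are regarded as different objects. Edges of $G$ are
\emph{common}, and all other edges are \emph{exclusive}. An
\emph{attachment} at $C$ is a pair $d=(v,e)$ of a vertex $v$ of $C$ and
an exclusive edge $e$ incident to $v$. We denote by $K(d)$ the union
bridge of $C$ that contains $e$.

A rotation system extending $\rho$ places $e$ in one of the
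\emph{corners} between consecutive common edges at $v$ (there is just
one corner if $v$ has at most one common edge). This corner belongs to
a face of $C$, and we say that $d$ \emph{lies in} that face. A
\emph{face assignment} $x$ chooses a face $x_K$ of $C$ for every union
bridge $K$ of every component $C$. A rotation system of $G_i$
\emph{realizes} $x$ if it is planar, extends $\rho$, and every
attachment $d$ of $G_i$ lies in $x_{K(d)}$. We call $x$ \emph{feasible}
if every $G_i$ has a rotation system realizing it.

\begin{lemma}\label{lem:bridges}
  For every feasible face assignment $x$ there is an extendible
  embedding of $G$ with rotation system $\rho$ such that
  \[
    \pos_C(C')=x_K,\quad
    \text{where $K$ is the union bridge of $C$ containing $C'$.}
  \]
  Every extendible embedding with rotation system $\rho$ arises in this
  way.
\end{lemma}

\begin{proof}
  We begin with the second statement. In a simultaneous drawing no edge
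  of $U$ crosses $C$, since every edge belongs to some $G_i$, and
  $G_i$ contains $C$. Thus a union bridge $K$ of $C$, without its
  vertices on $C$, is drawn as a connected set that avoids $C$. Let
  $x_K$ be the face containing this set. The rotation systems of the
  drawings realize $x$, and the relative positions are as claimed.

  Now let $x$ be feasible, and take a rotation system of $G_i$
  realizing it. Add the missing vertices of $U$ as isolated vertices.
  While the graph is disconnected, add an edge $e$ of $U$ between two
  of its components. If an end $v$ of $e$ belongs to $G$, then
  $d=(v,e)$ is an attachment of some $G_j$. Since $x$ is realized for
  $G_j$, the face $x_{K(d)}$ has a corner at $v$, and we insert $e$
  there. At an end outside $G$ we insert $e$ anywhere. The new edge is
  a block by itself, so the rotation system remains planar by
  Fact~\ref{fact:blocks}.

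  We obtain a connected plane supergraph of $G_i$ in which every
  attachment $d$ lies in $x_{K(d)}$. A shortest path from $C$ to $C'$
  in this graph meets $C$ only in its first vertex. It therefore starts
  with an attachment of the union bridge $K$ containing $C'$ and never
  leaves the face $x_K$. Hence $\pos_C(C')=x_K$. Deleting the added
  vertices and edges leaves an embedding of $G_i$, and the embedding it
  induces on $G$ does not depend on $i$. By Fact~\ref{fact:js} that
  embedding is extendible.
\end{proof}

\section{Disjoint Cycles}\label{sec:cycles}

Let $G$ consist of disjoint cycles, so that $\rho$ is unique. We direct
each cycle and call its left side $0$ and its right side $1$. A face
assignment now consists of one bit per union bridge. (We may also allow
paths and isolated vertices as components of $G$. They have only one
face, so their bridges and attachments can be ignored.) To describe the
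feasible assignments we recall the SPQR-tree.

\paragraph{SPQR-Trees.}
Let $B$ be a planar block with at least three edges. Its
\emph{SPQR-tree} $\mathcal T$ has the edges of $B$ as leaves. Each inner
node $\mu$ has a \emph{skeleton} $\skel(\mu)$, whose \emph{virtual
edges} correspond to the components of $\mathcal T-\mu$. The edges of
$B$ in the component of a virtual edge $\eps$ form its \emph{expansion
graph} $\expan(\eps)$, and we say that $\eps$ \emph{contains} them.
Substituting the expansion graphs for the virtual edges turns
$\skel(\mu)$ into $B$. In particular, $\expan(\eps)$ meets the rest of
$B$ only in the ends of $\eps$.

\begin{fact}[\cite{DT96,GM01}]\label{fact:spqr}
  The tree $\mathcal T$ and its skeletons have linear total size, can
  be computed in linear time, and have the following properties.
  \begin{enumerate}
  \item[(a)] Each skeleton is a cycle (S-node), a bundle of at least
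    three edges between two \emph{poles} (P-node), or a simple
    triconnected graph (R-node). The expansion graphs of a P-node are
    the bridges of its pair of poles in $B$. The skeleton of an R-node
    has exactly two embeddings, which are mirror images.
  \item[(b)] The planar rotation systems of $B$ correspond to the
    independent choices of an embedding for each skeleton. Around a
    vertex of $\skel(\mu)$, the edges of each expansion graph are
    consecutive, and these intervals are ordered like the virtual
    edges.
  \item[(c)] For each vertex $v$, the edges at $v$ and the inner nodes
    whose skeletons contain $v$ form a subtree $\mathcal T_v$. Its
    edges correspond to the virtual edges incident to $v$.
  \end{enumerate}
\end{fact}

The \emph{median} of three edges of $B$ at a vertex $v$ is the node
$\mu$ where the paths between these three leaves meet. The three edges
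lie in different virtual edges of $\skel(\mu)$, all incident to $v$.
Thus $\mu$ is a P- or an R-node, and by~(b) the three edges have the
same cyclic order around $v$ as their virtual edges.

\subsection{A System of Equations}

For each $G_i$ fix an arbitrary planar \emph{reference} rotation system
and the SPQR-trees of its blocks. Let $d=(v,e)$ be an attachment of
$G_i$ at a cycle $C$, and let $s(d)$ be its side in the reference
system. If $e$ and $C$ belong to the same block of $G_i$, let $\mu(d)$
be the median of $e$ and the two edges of $C$ at $v$. The side of $d$
is given by the cyclic order of these three edges, so it depends only
on the embedding of $\skel(\mu(d))$ and changes when that embedding is
mirrored. We introduce a bit $y_\mu$ for each R-node $\mu$ and require
\begin{equation}\label{eq:main}
  x_{K(d)}+y_{\mu(d)}\equiv s(d)\pmod 2
  \qquad\text{whenever $\mu(d)$ is an R-node.}
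\end{equation}
No other constraints are needed.

\begin{lemma}\label{lem:equations}
  A face assignment $x$ is feasible if and only if there are bits
  $y_\mu$ satisfying~\eqref{eq:main}.
\end{lemma}

\begin{proof}
  Each bit $y_\mu$ belongs to one input graph, so we may consider a
  single $G_i$. Given a rotation system realizing $x$, let $y_\mu=1$
  exactly if $\skel(\mu)$ is mirrored with respect to the reference
  system. Then~\eqref{eq:main} holds.

  Conversely, assume~\eqref{eq:main}. Start from the reference
  embeddings of the skeletons and mirror the R-nodes with $y_\mu=1$.
  Every attachment $d$ for which $\mu(d)$ is an R-node then lies on
  side $x_{K(d)}$.

  Next let $\mu$ be a P-node with $\mu=\mu(d)$ for an attachment $d$ at
  a cycle $C$. Then $C$ leaves one pole through two different virtual
  edges, so it runs along them to the other pole. They form a directed
  cycle $\kappa$ in $\skel(\mu)$. Every other expansion graph of $\mu$
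  meets $C$ only in the poles. By Fact~\ref{fact:spqr}(a) it is thus
  contained in one union bridge $K$ of $C$, and we put its virtual edge
  on side $x_K$ of $\kappa$. No other cycle of $G$ contains a pole, so
  this places all attachments with median $\mu$ correctly.

  All blocks are now embedded. The remaining attachments are those
  whose edge is not in the block of their cycle. At a vertex $v$ of a
  cycle $C$, start with the rotation of the block containing $C$. Any
  other block $B$ at $v$ meets $C$ only in $v$, and $B-v$ is connected.
  So $B$ is contained in one union bridge $K$ of $C$, and we insert its
  rotation at $v$ as an interval on side $x_K$. At all other vertices
  we concatenate the rotations of the blocks. The result is planar by
  Fact~\ref{fact:blocks} and realizes $x$.
\end{proof}

\subsection{Linear-Time Algorithm}

It remains to write down the equations and to solve them.

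\begin{theorem}\label{thm:cycles}
  \textsc{SEFE} can be solved in $O(n)$ time for any number of graphs
  whose common graph consists of disjoint cycles. For connected $U$,
  the same time suffices to compute a system of $O(n)$ two-variable
  Boolean equations whose solutions describe exactly the extendible
  embeddings of $G$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:bridges} and~\ref{lem:equations}, the solutions
  of~\eqref{eq:main} describe exactly the extendible embeddings. There
  is at most one equation per attachment, and we need its three
  ingredients $s(d)$, $K(d)$ and $\mu(d)$.

  A linear-time planar embedding algorithm~\cite{HT74,MM96} gives the
  reference systems and thus all values $s(d)$.

  To find $K(d)$, contract each cycle in $U$ to a vertex, keeping the
  exclusive edges as parallel edges and loops. Two attachments at $C$
  belong to the same union bridge if and only if their edges lie in the
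  same block of the contracted graph, where each loop counts as a
  block. One depth-first search finds these blocks.

  To find $\mu(d)$, let $v$ be a vertex of a cycle $C$ and consider the
  subtree $\mathcal T_v$ for the block of $G_i$ containing $C$. Mark the
  path between the two edges of $C$ at $v$. For $d=(v,e)$, the node
  $\mu(d)$ is the marked node closest to the leaf $e$. One search from
  the marked path finds it for all $e$. By Fact~\ref{fact:spqr}(c), the
  trees $\mathcal T_v$ have linear total size.

  Finally, view the variables as vertices and the equations as edges of
  a graph. In each component of this graph, set one variable
  arbitrarily, propagate its value along a spanning tree, and check the
  remaining equations.
\end{proof}

\paragraph{Recovering a CC-Tree.}
The representation used in~\cite{BR15} can be read off from the
equations if they are solvable. A CC-tree is a tree on the cycles,
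together with equations and inequalities between the positions
$\pos_C(C')$ of adjacent cycles. The other positions are defined by
$\pos_C(C'')=\pos_C(C')$, where $C'$ is the neighbor of $C$ on the way
to $C''$.

Take a spanning tree $S$ of the contracted union graph. A search
starting from all cycles at once divides $S$ into subtrees with one
cycle each, and contracting them gives a tree on the cycles. For $C$,
$C'$ and $C''$ as above, the paths in $S$ from $C$ to $C'$ and to $C''$
start with the same attachment $d$, which the search can record. Hence
both positions equal $x_{K(d)}$. The equations~\eqref{eq:main} fix the
sum of any two variables in the same component of their graph, and
nothing else. Linking the positions of adjacent cycles by a chain of
such relations within each component therefore gives, in linear time, a
CC-tree of all extendible embeddings.

\section{Components with Fixed Embeddings}\label{sec:fixed}

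Now let $G$ be arbitrary and let its planar rotation system $\rho$ be
prescribed. Lemma~\ref{lem:bridges} applies unchanged, so only
Lemma~\ref{lem:equations} has to be generalized. We consider one input
graph $G_i$ and call a rotation system of it \emph{admissible} if it is
planar and extends $\rho$.

\paragraph{Admissible Rotation Systems.}
Let $\mu$ be an inner node in the SPQR-tree of a block $B$. Label each
common edge of $B$ with the virtual edge of $\skel(\mu)$ containing it.
An embedding of $\skel(\mu)$ is \emph{admissible} if the following
holds at each of its vertices $v$: when the common edges of $B$ at $v$
are listed according to $\rho$, equal labels are consecutive and the
labels appear in their order around $v$ in the skeleton. A planar
rotation system of $B$ agrees with $\rho$ if and only if all its
skeleton embeddings are admissible. Indeed, necessity is
Fact~\ref{fact:spqr}(b), and sufficiency holds because the order of any
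three edges at a vertex is decided at their median.

If two blocks of $G_i$ alternate already in $\rho$, there is no
admissible rotation system. Otherwise, any planar rotation systems of
the blocks that agree with $\rho$ can be \emph{glued} as follows. At
each vertex $v$, list the common edges according to $\rho$. After each
of them, write the exclusive edges that follow it in its own block, up
to the next common edge of that block. Then insert each block without a
common edge at $v$ as an interval, in any corner. No two blocks
alternate, so the result is admissible by Fact~\ref{fact:blocks}. From
now on we assume that an admissible rotation system exists.

\paragraph{Loose Blocks and Loose Edges.}
A block is \emph{loose} at one of its vertices $v\in V(G)$ if it has no
common edge at $v$. A virtual edge of a P-node is \emph{solid} if it
contains a common path between the poles. Suppose that a P-node has at
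least two solid edges. Their cyclic order is fixed by $\rho$, and we
call the gaps between them \emph{sectors}. A virtual edge of such a
node is \emph{loose} if it contains no common edge incident to a pole.
A loose edge can be moved to any sector without affecting
admissibility.

Let $C$ be the component of $G$ containing $v$ or the two poles,
respectively. A path in $C$ between two vertices of a block stays in
that block. Hence a loose block meets $C$ only in $v$, and the
expansion graph of a loose edge meets $C$ only in the poles. In both
cases it is contained in one union bridge of $C$, and in every
admissible rotation system it lies in one face of $C$.

Let $d=(v,e)$ be an attachment such that the block $B$ of $e$ is not
loose at $v$. In the SPQR-tree of $B$, take the subtree spanned by the
common edges at $v$, and let $\mu(d)$ be its node closest to $e$. For
cycles this is the definition used before. If $\mu(d)$ is an inner
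node, let $\eps(d)$ be its virtual edge containing $e$. For a loose
edge $\eps$, the attachments with $\eps(d)=\eps$ are exactly those at
the poles whose edges lie in $\expan(\eps)$.

\begin{lemma}\label{lem:fixed}
  Let $d=(v,e)$ be an attachment at $C$ whose block $B$ is not loose at
  $v$. Among admissible rotation systems, the face of $C$ in which $d$
  lies
  \begin{enumerate}
  \item[(a)] depends only on the embedding of $\skel(\mu(d))$ if
    $\mu(d)$ is an R-node,
  \item[(b)] depends only on the sector of $\eps(d)$ if $\mu(d)$ is a
    P-node and $\eps(d)$ is loose,
  \item[(c)] is constant in all other cases.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Any two faces of a plane graph are separated by one of its cycles. So
  the face of $d$ is determined by the sides on which $e$ lies with
  respect to the cycles of $C$. Let $Z$ be a directed cycle of $C$ such
  that $e$ changes sides between two admissible rotation systems. It
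  suffices to show that we are in case (a) or (b) and that the data
  named there determine the side of $e$.

  Vertices and edges of $C$ outside $Z$ never change sides, since $C$
  is connected and $\rho$ is fixed. Hence $v$ lies on $Z$. Moreover $Z$
  is contained in $B$. Otherwise all of $B$, including a common edge at
  $v$, would change sides together with $e$.

  Let $\mu$ be the median of $e$ and the two edges of $Z$ at $v$, and
  let $\eps$ be its virtual edge containing $e$. The embedding of
  $\skel(\mu)$ determines the side of $e$. By Fact~\ref{fact:spqr}(b),
  all edges of $\expan(\eps)$ at $v$ change sides together with $e$, so
  none of them is common. As $\mu$ lies on the tree path between two
  common edges at $v$, it follows that $\mu=\mu(d)$ and $\eps=\eps(d)$.

  If $\mu$ is an R-node, we are done. If it is a P-node, then $Z$ runs
  through both poles along two solid edges other than $\eps$. By
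  Fact~\ref{fact:spqr}(a), all of $\expan(\eps)$ changes sides together
  with $e$, so it contains no edge of $C$. Thus $\eps$ is loose, and
  its sector determines the side of $e$.
\end{proof}

\paragraph{The Constraints.}
For each R-node $\mu$, let $y_\mu$ range over the one or two admissible
embeddings of its skeleton. Every attachment $d=(v,e)$ at a component
$C$ gives one constraint.
\begin{enumerate}
\item If the block of $e$ is loose at $v$, then $x_{K(d)}$ must be a
  face of $C$ incident to $v$.
\item In case (a) of Lemma~\ref{lem:fixed}, $x_{K(d)}$ must be the face
  determined by $y_{\mu(d)}$.
\item In case (b), $x_{K(d)}$ must be the face determined by one of the
  sectors.
\item In case (c), $x_{K(d)}$ must be the constant face of $d$.
\end{enumerate}
By Lemma~\ref{lem:fixed}, a rotation system realizing $x$ gives values
$y_\mu$ that satisfy these constraints. Conversely, given a solution,
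embed the R-nodes according to $y$ and all other skeletons in any
admissible way. Move every loose edge to a sector that gives the face
assigned to its union bridge. Then glue the blocks, inserting every
loose block in a corner of the face assigned to its union bridge. The
result is admissible, and it realizes $x$ by Lemma~\ref{lem:fixed}.
By Lemma~\ref{lem:bridges}, the constraints of all $G_i$ together thus
describe exactly the extendible embeddings with rotation system $\rho$.

\begin{theorem}\label{thm:fixed}
  \textsc{SEFE} can be solved in $O(n^2)$ time for any number of graphs
  if an embedding is prescribed for each connected component of the
  common graph.
\end{theorem}

\begin{proof}
  The union bridges are found as in Theorem~\ref{thm:cycles}, now
  contracting all components of $G$. For each of the $O(n)$ skeletons,
  $O(n)$ time suffices to compute the labels and the solid and loose
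  edges, and to test admissibility. For S- and R-nodes we try all of
  the at most two embeddings. For a P-node, once equal labels are known
  to be consecutive, the poles prescribe cyclic orders on two subsets
  of the virtual edges. After reversing the order at one pole, the two
  have a common extension if and only if they agree on the
  intersection, and merging them gives one. We reject if some skeleton
  has no admissible embedding or if two blocks of some $G_i$ alternate
  in $\rho$.

  Each node $\mu(d)$ can be found in $O(n)$ time. The faces in
  constraints~2 and~4 are read off from two admissible rotation systems
  that together use every admissible embedding of every R-node. For
  constraint~3, consider the sector that follows a solid edge $\delta$
  at $v$. Placing the loose edge directly after $\delta$ and gluing
  shows that this sector gives the face of the corner following the
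  last common edge of $\expan(\delta)$ at $v$. So each constraint is
  obtained in $O(n)$ time.

  Every constraint allows a list of faces for $x_{K(d)}$, with at most
  two entries for constraint~2. We intersect the lists of each variable
  in $O(n^2)$ total time and reject if one becomes empty. A variable
  $x_K$ that occurs in no constraint of type~2 takes any remaining
  value. All other variables have at most two values left, and each
  remaining constraint involves two of them. This is a \textsc{2-Sat}
  instance of size $O(n)$, which can be solved in linear
  time~\cite{APT79}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Relative positions in a simultaneous embedding can be handled by giving
each union bridge a face and checking this choice only where the bridge
meets its common component. For disjoint cycles, only R-nodes restrict
the choice, and the linear-time theorem of Bläsius and Rutter follows
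from Lemmas~\ref{lem:bridges} and~\ref{lem:equations}. For components
with fixed embeddings, cutvertices and P-nodes additionally contribute
lists of faces, and writing these lists out gives the quadratic bound.

\end{document}
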